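\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\Gamma}
\newcommand{\UAG}{U(A_\Gamma)}
\newcommand{\KG}{K_\Gamma}
\newcommand{\Sa}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bM}{\mathbf M}
\newcommand{\word}{\mathbf w}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\title[Contractibility of untwisted Outer space]{A short proof that untwisted Outer space is contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

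\begin{abstract}
Charney, Stambaugh and Vogtmann proved that the spine $\KG$ of untwisted Outer space for a right-angled Artin group is contractible. We give a short, self-contained proof. We place the $\G$-Whitehead partitions in a lattice of cuts of a finite graph, and weight the cuts so that a submodular inequality holds. One application of this inequality replaces the star graph estimates and quadrant analyses of the original proof. Peak reduction is not needed.
\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\G$ determines a right-angled Artin group $\AG$, whose generators are the vertices of $\G$ and whose relations say that adjacent vertices commute. The \emph{untwisted subgroup} $\UAG$ of $\mathrm{Out}(\AG)$ is generated by graph automorphisms, inversions, folds and partial conjugations. When $\G$ has no edges this is $\mathrm{Out}(F_n)$, which acts properly and cocompactly on the contractible spine of Culler and Vogtmann's Outer space \cite{CV}.

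Charney, Stambaugh and Vogtmann \cite{CSV} constructed such a spine $\KG$ for every $\UAG$. Its vertices are marked cube complexes obtained by blowing up the Salvetti complex of $\AG$, and its simplices are chains of hyperplane collapses. The purpose of this paper is to give a simpler proof of their main result.

\begin{maintheorem}
The spine $\KG$ is contractible for every finite simplicial graph $\G$.
\end{maintheorem}

The proof in \cite{CSV}, like that in \cite{CV}, orders the marked Salvetti complexes by a norm and attaches their stars one by one. The relative versions due to Abgrall \cite{Abg2} and Corrigan \cite{Cor} adapt the same argument. The difficulty lies in comparing two incompatible $\G$-Whitehead partitions. An intersection of their sides need not define a partition, and partitions with different links are measured in different star graphs. This leads to a series of counting lemmas, a classification of the usable intersections, a Higgins--Lyndon lemma, two peak reduction theorems and a pushing lemma \cite[Sections 6.3--6.5]{CSV}.

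We keep the plan of attaching stars but replace all of this analysis. We regard a partition as a function with values in $\{-1,0,1\}$ which changes by at most one between adjacent letters. Such functions, which we call \emph{cuts}, are closed under minimum and maximum. A cut which separates $x$ from $x^{-1}$ must vanish on the link of $x$, and the partitions based at $x$ are, apart from degenerate cases, the ones which vanish nowhere else. We therefore give every cut a lexicographic weight whose \emph{leading coordinate is the size of its zero set}. A cut which separates $x$ from $x^{-1}$ and weighs less than $x$ is then automatically a $\G$-Whitehead partition, has the correct link, and reduces the norm. The weight satisfies a submodular inequality for any two partitions (Lemma~\ref{submodular}). If we push towards a lightest cut for the \emph{heaviest} letter that can be reduced, a single use of this inequality proves the Pushing Lemma (Lemma~\ref{pushing}).

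Several other ingredients come from earlier work. Vogtmann's streamlined proof for free groups \cite{Vog}, which draws on \cite{KV}, observes that it is enough for each star to be attached along an empty or contractible set. We use that observation, as well as the norm and the determinant argument of \cite{Vog}. Together with a direct proof of well-ordering, based on a variant of \cite[Lemma 6.2]{CSV}, this removes the need for peak reduction. The order in which we discard partitions in Proposition~\ref{descending} is that of \cite{CSV}. Uncrossing against a minimum cut goes back to Gomory and Hu \cite{GH}, and minimum cuts were applied to Whitehead's algorithm for free groups in \cite{RVW}. The graph $\G^\pm$ used below is from Bregman, Charney and Vogtmann \cite{BCV1}.

Sections~\ref{sec:partitions}--\ref{sec:collapse} construct $\KG$. The facts established there are essentially known (see \cite{CSV}, \cite[Proposition 3.3]{BCV2} and \cite{Abg1}), and we include proofs so that the argument does not depend on lemmas from those papers. Contractibility is proved in Section~\ref{sec:contract}. We assume the basic theory of cube complexes, for which see \cite{Sag,Wise}. The other results we use are the solution of the conjugacy problem in $\AG$ and Quillen's Poset Lemma, both stated where they are needed.

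\section{$\G$-Whitehead partitions}\label{sec:partitions}

In this section we fix notation and describe $\G$-Whitehead partitions as functions.

\subsection{Letters and automorphisms}
Let $V$ be the vertex set of $\G$. The elements of $V^\pm=V\cup V^{-1}$ are called \emph{letters}. They are the vertices of a graph $\G^\pm$, in which each of $v^{\pm1}$ is adjacent to each of $w^{\pm1}$ whenever $v$ and $w$ are adjacent in $\G$. We write $\lk(x)$ for the set of letters adjacent to $x$. It is closed under inversion and equals $\lk(x^{-1})$.

The group $\UAG$ is generated by the outer classes of the following automorphisms.
\begin{enumerate}
\item \emph{Symmetries}, meaning products of graph automorphisms and inversions.
\item \emph{Folds} $v\mapsto vm$, where $v,m\in V$ are distinct and $\lk(v)\subseteq\lk(m)$.
\item \emph{Partial conjugations}, which conjugate one component of $\G\setminus\st(m)$ by $m\in V$. Here $\st(m)$ consists of $m$ and its neighbors in $\G$.
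\end{enumerate}

\subsection{Cuts}

\begin{definition}
A \emph{cut} is a function $p\colon V^\pm\to\{-1,0,1\}$ such that $|p(x)-p(y)|\le1$ whenever $x$ and $y$ are adjacent. Its \emph{sides} are $P^+=p^{-1}(1)$ and $P^-=p^{-1}(-1)$, and its \emph{link} is $\lk(p)=p^{-1}(0)$. It \emph{splits} $x$ if $x$ and $x^{-1}$ lie in opposite sides.
\end{definition}

We order cuts pointwise. If $p$ and $q$ are cuts, then so are $-p$, the minimum $p\wedge q$ and the maximum $p\vee q$. Since $x$ and $x^{-1}$ have the same neighbors,
\begin{equation}\label{split}
\text{if $p$ splits $x$, then }\lk(x)\subseteq\lk(p).
\end{equation}
We say that $p$ is \emph{based at} $x$ if it splits $x$ and $\lk(x)=\lk(p)$.

\begin{definition}
A \emph{$\G$-Whitehead partition}, or simply a \emph{partition}, is a pair $\bP=\{p,-p\}$, where $p$ is a cut which is based at some letter and has at least two letters in each side. A \emph{label} is either a partition or a generator $v\in V$; we regard $v$ as based at itself. Two labels are \emph{adjacent} if their bases are adjacent. Two partitions are \emph{compatible} if they are adjacent or if a side of one is disjoint from a side of the other.
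\end{definition}

All bases of a partition have the same link, so adjacency is well defined. These are the notions of \cite{CSV}, in the form given in \cite[Section 2]{BCV1}, where a slip in the original wording of compatibility is corrected.

\begin{lemma}\label{nested}
Let $\bP=\{\pm p\}$ and $\bQ=\{\pm q\}$ be partitions. Then $p\le q$ if and only if $\bP,\bQ$ are not adjacent and $P^+\cap Q^-=\emptyset$. Hence $\bP$ and $\bQ$ are compatible if and only if they are adjacent or $p$ is comparable with one of $\pm q$.
\end{lemma}

\begin{proof}
Choose bases $a\in P^+$ of $p$ and $b\in Q^-$ of $q$. If $p\le q$ then $P^+\cap Q^-=\emptyset$, and $q(a)=1$ shows that the partitions are not adjacent. Conversely, these two conditions force $q(a)=1$ and $p(b)=-1$. Thus $q\ge0$ on $\lk(a)=\lk(p)$ and $p\le 0$ on $\lk(b)=\lk(q)$. Together with $P^+\cap Q^-=\emptyset$, this rules out $p(x)>q(x)$.
\end{proof}

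\section{$\G$-complexes}\label{sec:complexes}

In this section we recall how a set of partitions determines a cube complex, and show that a partition can trade roles with any of its bases.

\subsection{Blowups}
Let $\Pi$ be a \emph{compatible set}, that is, a set of pairwise compatible partitions. A set of cuts taken from members of $\Pi$ is \emph{consistent} if it contains no $p,q$ with $p\le -q$. By Lemma~\ref{nested}, this says that the chosen positive sides of non-adjacent partitions intersect. A \emph{region} is a consistent set containing one cut from each member of $\Pi$. A letter $x$ \emph{ends at} a region $R$ if $p(x)\ge0$ for all $p\in R$.

The \emph{blowup} $\Sa^\Pi$ has a vertex for each region. Two regions which differ only at $\bP$ are joined by an edge labelled $\bP$. If $v\in V$ ends at $R$, an edge labelled $v$ runs to $R$ from the region obtained by negating the cuts in $R$ which split $v$. Edges at a vertex span a cube whenever their labels are pairwise adjacent. The proof of the next lemma shows that these edges and cubes make sense.

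A \emph{$\G$-complex} is a cube complex isomorphic to a blowup. The Salvetti complex is $\Sa=\Sa^\emptyset$. Its fundamental group is $\AG$ and its automorphisms are the symmetries.

\begin{lemma}\label{cubes}
Let $C\subseteq V\sqcup\Pi$ be a set of pairwise adjacent labels, and let $\Pi_C$ be the set of members of $\Pi$ adjacent to every label in $C$.
\begin{enumerate}
\item Restriction gives a bijection from the cubes of $\Sa^\Pi$ with label set $C$ to the regions of $\Pi_C$.
\item Every consistent set extends to a region.
\item The complex $\Sa^\Pi$ is connected and has one hyperplane for each label. Two hyperplanes cross if and only if their labels are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Orient each $a\in C$, by choosing a letter $x=a^{\pm1}$ if $a\in V$ and a cut $p\in a$ if $a\in\Pi$. An edge with this oriented label ends at $R$ exactly when $R$ contains the set
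\[
F_a=\{q: q(x)=1\},\qquad\text{respectively}\qquad F_a=\{p\}\cup\{q: q>p\text{ or }q>-p\}.
\]
This set is consistent and contains one cut from each member of $\Pi$ not adjacent to $a$. Each $q\in F_a$ is positive at some base $y$ of $a$. If $r$ lies in $F_b$ for another $b\in C$, then $r$ is positive at a neighbor of $y$, so $r(y)\ge0$. If $r$ comes from $\Pi_C$ then $r(y)=0$. In both cases $q\not\le-r$. So the union of the $F_a$ with any region of $\Pi_C$ is a region of $\Pi$. As the orientations vary, these regions form the corners of one cube.

(2) If neither $r$ nor $-r$ can be added to a consistent set, then the set contains $p,q$ with $q\le r\le-p$, which is a contradiction.

(3) If $R\ne S$ are regions, negating a minimal element of $R\setminus S$ turns $R$ into a region closer to $S$. So $\Sa^\Pi$ is connected. Applied to $\Pi_{\{a\}}$, this argument and (1) show that all edges labelled $a$ are dual to one hyperplane. By (1) and (2), every label occurs and every adjacent pair of labels occurs on a square.
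\end{proof}

From now on we name hyperplanes by their labels.

\subsection{Exchanging a partition with a base}

\begin{lemma}[Exchange Lemma]\label{exchange}
Let $\bM\in\Pi$ be based at $m\in V$. Then there are a compatible set $\Pi'$ and an isomorphism $\Sa^\Pi\to\Sa^{\Pi'}$ which carries the set of hyperplanes $(\Pi\setminus\{\bM\})\cup\{m\}$ to $\Pi'$.
\end{lemma}

\begin{proof}
Write $\bM=\{\pm\mu\}$ with $\mu(m)=1$. By Lemma~\ref{nested}, every other $\bP\in\Pi$ has exactly one of three types. It has \emph{type $0$} if it is adjacent to $\bM$, \emph{type $+$} if one of its cuts is less than $\mu$, and \emph{type $-$} if one of its cuts is less than $-\mu$.

A cut $p$ of type $+$ is nonzero at $m$, and is a nonzero constant on $M^-$. Define $p'$ by interchanging these two values. For type $-$ do the same with $m^{-1}$ and $M^+$. For type $0$ put $p'=p$. Let $\Pi'$ consist of $\bM$ and the pairs $\bP'=\{\pm p'\}$.

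We first check that $\bP'$ is a partition with the same link and type as $\bP$. By symmetry we may assume that $p<\mu$ and $p'\ne p$, so that $p$ splits $m$. Then $p$ vanishes on $\lk(m)$, and $p'$ is obtained by negating $p$ on $M^-\cup\{m\}$. This set is a union of components of $\G^\pm\setminus\lk(m)$, so $p'$ is a cut. If $p$ is based at $m$ then so is $p'$, and $p$ takes both signs on $M^+\setminus\{m\}$ because $P^+\neq\{m\}$ and $p\ne\mu$. Otherwise a base $b$ of $p$ has larger link than $m$, so is not split by $\mu$. Then $b^{\pm1}\in M^+\setminus\{m\}$ and $p'$ is based at $b$. In both cases $p'$ splits $m$ and takes both signs on $M^+\setminus\{m\}$. So $\bP'$ is a partition other than $\bM$, and it has type $+$ by Lemma~\ref{nested}.

The operation $p\mapsto p'$ is an involution and preserves adjacency. It preserves the order among cuts of type $+$, since the same interchange is applied to all of them. If $p'\neq p$ then $\bP$ is adjacent to every partition of type $0$, by \eqref{split}. Hence the order is preserved among cuts of types $+$ and $0$, and likewise among cuts of types $-$ and $0$. A partition of type $+$ is always compatible with one of type $-$. Thus $\Pi'$ is a compatible set.

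A region $R$ containing $\mu$ consists of $\mu$, the cuts greater than $\mu$ (one from each partition of type $-$), and an arbitrary region of the partitions of types $+$ and $0$. Applying $p\mapsto p'$ to this last part determines a region $R'$ of $\Pi'$ containing $\mu$. Treat regions containing $-\mu$ symmetrically. The resulting bijection $R\mapsto R'$ matches $\bP$-edges with $\bP'$-edges for $\bP\ne\bM$.

It remains to consider the other edges. If $\mu\in R$, a letter $x$ ends at $R$ if and only if $\mu(x)\ge0$ and $p(x)\geq 0$ for all $p\in R$ of types $+$ and $0$. So a letter $x\neq m$ ends at $R$ if and only if it ends at $R'$. The letter $m$ ends at $R$ exactly when the cuts of type $+$ in $R$ are positive at $m$, while $R$ lies on an $\bM$-edge exactly when they are positive on $M^-$. Passing to $R'$ interchanges these two conditions. The same holds for $-\mu$ and $m^{-1}$.

By Lemma~\ref{cubes}(1), the two ends of an edge labelled $a$ are paired by agreeing on $\Pi_{\{a\}}$. Our bijection preserves this agreement when both ends contain the same cut of $\bM$. If they do not, then $a$ is $\bM$ or a generator split by $\mu$, so $\Pi_{\{a\}}$ consists of partitions of type $0$, and these are unchanged. We have obtained an isomorphism of $1$-skeleta which interchanges the labels $m$ and $\bM$, replaces each other $\bP$ by $\bP'$, and fixes the other generators. It respects orientations and adjacency of labels, so it extends over the cubes.
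\end{proof}

\section{Hyperplane collapses and the spine}\label{sec:collapse}

In this section we show that every collapse of a $\G$-complex to $\Sa$ is the reverse of a blowup, and then define $\KG$.

\subsection{Tree-like sets}
If the carrier of a hyperplane $H$ in a cube complex $X$ is an embedded product $H\times[0,1]$, then collapsing the carrier onto $H$ is a homotopy equivalence. If the hyperplanes in a set $T$ can be collapsed in succession, we write $X_T$ for the result. Its hyperplanes are those of $X$ outside $T$, and two of them cross in $X_T$ exactly when they cross in $X$. Every edge loop in $X_T$ lifts to $X$ after inserting edges dual to $T$.

As in \cite{BCV2}, we call $T$ \emph{tree-like} if $X_T\cong\Sa$; this is the intrinsic form of the definition in \cite[Section 4]{CSV}. By Lemma~\ref{cubes}, forgetting a partition $\bP\in\Pi$ maps $\Sa^\Pi$ onto $\Sa^{\Pi\setminus\{\bP\}}$, and this map is the collapse of the hyperplane $\bP$. In particular $\Pi$ is tree-like, and we have a \emph{canonical collapse} $c_\Pi\colon\Sa^\Pi\to\Sa$. We use the same notation for a homotopy equivalence $\Sa\to\Sa$ and the outer automorphism it induces.

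\begin{example}\label{move}
Let $\bM=\{\pm\mu\}$ be based at $m\in V\cap M^+$. Call the two vertices of $\Sa^{\{\bM\}}$ $1$ and $-1$. A letter $x\notin\lk(m)$ runs from $\mu(x^{-1})$ to $\mu(x)$, and a letter in $\lk(m)$ gives a loop at each vertex. Let $c\colon \Sa^{\{\bM\}}\to\Sa$ collapse $m$ and give the name $m$ to the $\bM$-edge from $-1$ to $1$. Then $c\circ c_{\{\bM\}}^{-1}$ is the \emph{Whitehead automorphism}
\[
m\mapsto m^{-1},\qquad v\mapsto m^{\epsilon(v^{-1})}\,v\,m^{-\epsilon(v)}\quad(v\ne m),
\]
where $\epsilon$ is the indicator function of $M^+$. Each component of $\G^\pm\setminus\lk(m)$ is either a single letter with link contained in $\lk(m)$, or is $D\cup D^{-1}$ for a component $D$ of $\G\setminus\st(m)$. So this automorphism lies in $\UAG$. Taking $M^+=\{m,v\}$ or $M^+=\{m\}\cup D\cup D^{-1}$ gives, up to inversions, every fold and every non-inner partial conjugation.
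\end{example}

\begin{lemma}[Matching Lemma]\label{matching}
If $T$ is tree-like in $\Sa^\Pi$, there is a bijection $v\mapsto a_v$ from $V\cap T$ to $\Pi\setminus T$ such that $a_v$ is based at $v$.
\end{lemma}

\begin{proof}
Counting edges labelled $a$ defines a class $[a]\in H^1(\Sa^\Pi;\Z/2)$. The labels outside any tree-like set give a basis. We have $[\bP]=\sum[v]$, summed over the generators split by $\bP$, because the cut chosen from $\bP$ changes precisely along edges labelled by $\bP$ or by these generators. Compare the bases given by $\Pi$ and by $T$, modulo their common elements. We find that the matrix recording which members of $\Pi\setminus T$ split which members of $V\cap T$ is square and invertible. A nonzero term of its determinant gives a bijection $v\mapsto a_v$ such that $a_v$ splits $v$.

Put $a_v=v$ for $v\in V\setminus T$. Then $\lk(v)\subseteq\lk(a_v)$ for all $v$, so $v\mapsto a_v$ is an adjacency-preserving bijection from $\G$ to the crossing graph of the hyperplanes outside $T$. That graph is isomorphic to $\G$, so it has the same number of edges, and the bijection also preserves non-adjacency. Now if $u\in V$ is adjacent to $a_v$, then so is $a_u$, and hence $u$ is adjacent to $v$. Thus $\lk(a_v)=\lk(v)$.
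\end{proof}

\begin{proposition}\label{canonical}
Let $c\colon\Sa^\Pi\to\Sa$ be the collapse of a tree-like set $T$, followed by an isomorphism. Then $c=c_{\Omega}\circ h$ for some compatible set $\Omega$ and isomorphism $h\colon\Sa^\Pi\to\Sa^\Omega$. Moreover $c\circ c_\Pi^{-1}\in\UAG$.
\end{proposition}

\begin{proof}
We induct on the size of $\Pi\setminus T$. If it is empty then $T=\Pi$ by Lemma~\ref{matching}, so $c=\theta\circ c_\Pi$ for a symmetry $\theta$, and we take $\Omega=\theta\Pi$. Otherwise some $\bM\in\Pi\setminus T$ is based at some $m\in T$. Lemma~\ref{exchange} identifies $\Sa^\Pi$ with a blowup $\Sa^{\Pi'}$ for which $\Pi'\setminus T$ is smaller. Both canonical collapses factor through $\Sa^{\{\bM\}}$, so they differ by an element of $\UAG$ by Example~\ref{move}.
\end{proof}

\subsection{The complex $\KG$}

\begin{definition}
A \emph{marked $\G$-complex} is a pair $(X,\alpha)$, where $X\cong\Sa^\Pi$ for some $\Pi$ and $\alpha\colon X\to\Sa$ is a homotopy equivalence with $\alpha\circ c_\Pi^{-1}\in\UAG$. We identify two such pairs if there is an isomorphism between them which respects the markings up to homotopy. If $X\cong\Sa$ the pair is a \emph{marked Salvetti}. Put $(X_T,\alpha\circ c^{-1})\le(X,\alpha)$ whenever $c\colon X\to X_T$ is a collapse onto a $\G$-complex. The \emph{spine} $\KG$ is the geometric realization of this poset.
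\end{definition}

By Proposition~\ref{canonical}, the condition on $\alpha$ does not depend on how $X$ is identified with a blowup, and it is preserved by collapses. The proposition also shows that the sets $T$ in the definition are exactly the subsets of tree-like sets, which is how the order is phrased in \cite{CSV}.

\begin{proposition}\label{connected}
The spine $\KG$ is connected.
\end{proposition}

\begin{proof}
The group $\UAG$ acts on $\KG$ by changing markings, and the action is transitive on marked Salvettis. Symmetries fix $(\Sa,\mathrm{id})$, and by Example~\ref{move} each Whitehead automorphism moves it along a path of length two. These generate $\UAG$, so all marked Salvettis lie in one component. Every vertex lies above a marked Salvetti.
\end{proof}

\section{Contractibility of the spine}\label{sec:contract}

The \emph{star} $\st(\sigma)$ of a marked Salvetti $\sigma$ is the subcomplex spanned by the vertices greater than or equal to $\sigma$. The stars are cones and they cover $\KG$. We will well-order them, and show that each meets the union of its predecessors in an empty or contractible set.

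\subsection{The norm}
A cyclic word in $V^\pm$ is \emph{reduced} if it has no subword $xzx^{-1}$ with $z$ a possibly empty word in $\lk(x)$. We use the following standard solution of the conjugacy problem in $\AG$ \cite{Ser,CGW}: a cyclic word can be transformed into any reduced cyclic word for the same conjugacy class by interchanging consecutive letters which are adjacent in $\G^\pm$ and deleting subwords $xx^{-1}$. In particular, a reduced word minimizes the number of occurrences of $v^{\pm1}$ for every $v$ at once. Write $\ell(g)$ for the length of a reduced cyclic word for $g$.

List the conjugacy classes of $\AG$ as $g_1,g_2,\dots$, and order the abelian group $\Z^\N$ of integer sequences lexicographically. The \emph{norm} of a marked Salvetti $\sigma=(\Sa,\alpha)$ is
\[
\|\sigma\|=\bigl(\ell(\alpha^{-1}g_1),\ \ell(\alpha^{-1}g_2),\ \dots\bigr)\in\Z^\N.
\]

\begin{lemma}\label{inner}
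Suppose that $\varphi\in\mathrm{Aut}(\AG)$ sends each $v\in V$ to a conjugate of itself, and that $\ell(\varphi(vw))=2$ for all distinct $v,w\in V$. Then $\varphi$ is inner.
\end{lemma}

\begin{proof}
Write $\varphi(v)=h_vvh_v^{-1}$, and let $Z_v$ be the subgroup generated by $\st(v)$. For $v\neq w$ let $u$ be a shortest word representing an element of $Z_vh_v^{-1}h_wZ_w$. Then $\varphi(vw)$ is conjugate to $vuwu^{-1}$.

This cyclic word is reduced. Indeed, a subword $xzx^{-1}$ as above would have an end letter in $u$ or $u^{-1}$. Since $u$ is shortest, the subword cannot stay inside that copy of $u^{\pm1}$, so it reaches the neighboring $v$ or $w$. The end letter could then be moved to that end of $u^{\pm1}$ and absorbed into $Z_v$ or $Z_w$, shortening $u$.

It follows that $u$ is empty, so the cosets $h_vZ_v$ intersect pairwise. They are the vertex sets of convex subcomplexes of the CAT(0) cube complex $\widetilde\Sa$. By the Helly property they have a common element $h$, and $\varphi$ is conjugation by $h$.
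\end{proof}

\begin{proposition}\label{order}
Distinct marked Salvettis have distinct norms, and the resulting total order is a well-ordering.
\end{proposition}

\begin{proof}
If $(\Sa,\alpha)$ and $(\Sa,\beta)$ have the same norm, then $\varphi=\alpha^{-1}\beta$ preserves $\ell$, so it permutes the conjugacy classes of letters. Conjugates of distinct non-adjacent generators never commute, as one sees by retracting onto the free group on those two generators. The permutation is therefore induced by a symmetry $\theta$. By Lemma~\ref{inner}, $\varphi=\theta$ in $\mathrm{Out}(\AG)$, so the marked Salvettis are equal.

Along a decreasing sequence of norms, each coordinate is eventually constant. Hence the classes $\alpha^{-1}(v)$ and $\alpha^{-1}(vw)$, for $v,w\in V$, have bounded length and take only finitely many values. These classes determine $\alpha$ by Lemma~\ref{inner}, so the sequence is finite.
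\end{proof}

\subsection{Crossing numbers}
For a hyperplane $a$ of a marked $\G$-complex $X$, define $|a|\in\Z^\N$ by letting its $i$th coordinate be the least number of edges dual to $a$ in an edge loop representing $g_i$. This is unchanged by collapsing other hyperplanes, since loops can be both projected and lifted. So for a tree-like set $T$ we have
\begin{equation}\label{norm}
\|X_T\|=\sum_{a\notin T}|a|.
\end{equation}

Now fix $\sigma=(\Sa,\alpha)$ and reduced cyclic words $\word_i$ for the classes $\alpha^{-1}g_i$. Put $\sigma^\Pi=(\Sa^\Pi,\alpha\circ c_\Pi)$. The sequences $|v|$ and $|\bP|$, computed in $\sigma^\Pi$, do not depend on the other members of $\Pi$. The $i$th coordinate of $|v|$ counts the occurrences of $v^{\pm1}$ in $\word_i$, and we set $|v^{-1}|=|v|$. The next definition extends $|\bP|$ to arbitrary cuts.

\begin{definition}
Let $p$ be a cut. A \emph{$p$-lift} of a cyclic word $\word=x_1\cdots x_k$ is a choice of signs $s_j,t_j\in\{\pm1\}$, for $j\in\Z/k$, such that
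\begin{itemize}
\item $s_j=p(x_j^{-1})$ if this is nonzero, and $t_j=p(x_j)$ if this is nonzero;
\item $s_j=t_j$ if $p(x_j^{-1})=p(x_j)=0$.
\end{itemize}
Its \emph{cost} is the number of $j$ with $t_j\ne s_{j+1}$. Let $|p|_\word$ be the least cost of a $p$-lift, and put $|p|=(|p|_{\word_1},|p|_{\word_2},\dots)$. Note that $|{-p}|=|p|$.
\end{definition}

\begin{lemma}\label{count}
Let $p$ be a cut based at $m$. If $\bP=\{\pm p\}$ is a partition then $|p|=|\bP|$. Otherwise $|p|=|m|$.
\end{lemma}

\begin{proof}
Since $\lk(p)$ is closed under inversion, we can compute $|p|_\word$ by erasing the letters in $\lk(p)$ from $\word$ and counting the cyclically consecutive pairs $xy$ with $p(x)\ne p(y^{-1})$. Deleting a subword $xx^{-1}$ does not increase this count. Interchanging adjacent letters $x,y$ does not change it, because either one of them is erased or $p$ is constant on $\{x^{\pm1},y^{\pm1}\}$. So within a conjugacy class, $|p|_\word$ is least on reduced words.

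If $\bP$ is a partition, a $p$-lift is a choice of lift to $\Sa^{\{\bP\}}$ for each letter of $\word$, running from vertex $s_j$ to vertex $t_j$. Its cost is the number of $\bP$-edges needed to join these into a loop. Hence $|p|=|\bP|$.

Otherwise we may assume $P^+=\{m\}$. We are then counting the pairs $xy$ for which exactly one of $x=m$ and $y=m^{-1}$ holds. For a reduced word they never both hold, so the count is the number of occurrences of $m^{\pm1}$.
\end{proof}

\begin{proposition}\label{star}
The map $\Pi\mapsto\sigma^\Pi$ is an isomorphism from the poset of compatible sets, ordered by inclusion, to the poset of vertices of $\st(\sigma)$.
\end{proposition}

\begin{proof}
The map preserves order, and it is onto by Proposition~\ref{canonical}. If $\sigma^\Omega\le\sigma^\Pi$, then the multiset of sequences $|a|$ for $a\in V\sqcup\Omega$ is contained in the multiset for $V\sqcup\Pi$. To conclude that $\Omega\subseteq\Pi$, it suffices to show that $|\bP|=|\bQ|$ implies $\bP=\bQ$.

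Words of length one show that $\bP$ and $\bQ$ split the same letters. By \eqref{split} they have a common base $m$, and we choose signs with $p(m)=q(m)=1$. Let $N$ be the set of letters outside $\lk(m)\cup\{m^{\pm1}\}$. For $x,y\in N$ the cyclic words $mx$ and $mxm^{-1}y$ are reduced, and
\begin{align*}
2|p|_{mx}&=2+p(x)-p(x^{-1}),\\
2|p|_{mxm^{-1}y}&=4+p(y)+p(y^{-1})-p(x)-p(x^{-1}).
\end{align*}
The same formulas hold for $q$, so $p-q$ is constant on $N$. Since $p$ takes both values $\pm1$ on $N$, the constant is zero.
\end{proof}

\subsection{The weight of a cut}
We now record the size of the link ahead of the crossing numbers.

\begin{definition}
The \emph{weights} of a cut $p$ and of a letter $x$ are
\[
f(p)=\bigl(\#\lk(p),\,|p|\bigr)\qquad\text{and}\qquad f(x)=\bigl(\#\lk(x),\,|x|\bigr),
\]
in the lexicographically ordered group $\Z\times\Z^\N$. A cut $p$ \emph{reduces} $x$ if it splits $x$ and $f(p)<f(x)$. In that case we call $p$ and $\{\pm p\}$ \emph{reductive}.
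\end{definition}

\begin{lemma}\label{reductive}
\leavevmode
\begin{enumerate}
\item A cut $p$ reduces $x$ if and only if $\bP=\{\pm p\}$ is a partition based at $x$ and $|\bP|<|x|$.
\item The vertex $\sigma^\Pi$ lies above a marked Salvetti of norm less than $\|\sigma\|$ if and only if $\Pi$ contains a reductive partition.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p$ reduces $x$ then $\#\lk(p)\le\#\lk(x)$, so $\lk(p)=\lk(x)$ by \eqref{split}. Hence $|p|<|x|$. Both implications now follow from Lemma~\ref{count}.

(2) For a tree-like set $T$, equation \eqref{norm} and Lemma~\ref{matching} give
\[
\|(\sigma^\Pi)_T\|-\|\sigma\|=\sum_{v\in V\cap T}\bigl(|a_v|-|v|\bigr).
\]
If the sum is negative then so is some term, and that $a_v$ is reductive. Conversely, if $\bP\in\Pi$ reduces $v\in V$, then $T=(\Pi\setminus\{\bP\})\cup\{v\}$ is tree-like by Lemma~\ref{exchange}, and the sum is $|\bP|-|v|<0$.
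\end{proof}

\begin{lemma}[Submodularity]\label{submodular}
If $\{\pm p\}$ and $\{\pm q\}$ are partitions, then
\[
f(p\wedge q)+f(p\vee q)\le f(p)+f(q).
\]
\end{lemma}

\begin{proof}
At each letter, $p\wedge q$ and $p\vee q$ take the same two values as $p$ and $q$. So equality holds in the leading coordinate.

Take a cheapest $p$-lift and a cheapest $q$-lift of $\word_i$. We claim that their termwise minimum is a $(p\wedge q)$-lift. The first condition is clear. For the second, suppose $p\wedge q$ vanishes at $x_j$ and $x_j^{-1}$. The links of $p$ and $q$ are closed under inversion, so each of $p,q$ is identically $0$ or identically $1$ on this pair. Thus $s_j=t_j$ in both lifts, and hence in their minimum. Similarly, the termwise maximum is a $(p\vee q)$-lift. For any four signs,
\[
|t\wedge t'-s\wedge s'|+|t\vee t'-s\vee s'|\le|t-s|+|t'-s'|.
\]
So the two new lifts together cost no more than the two old ones, and the inequality holds in every coordinate.
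\end{proof}

\subsection{Reductive partitions}
Let $\mathcal R_\sigma$ be the finite simplicial complex whose simplices are the nonempty compatible sets of reductive partitions. Assuming it is nonempty, we make two choices.
\begin{itemize}
\item Among the letters which are reduced by some cut, let $m$ have the greatest weight.
\item Among all cuts which split $m$, let $\mu$ have the least weight.
\end{itemize}
Then $\mu$ reduces $m$, so $\bM=\{\pm\mu\}$ is a vertex of $\mathcal R_\sigma$ and is based at $m$.

\begin{lemma}[Pushing Lemma]\label{pushing}
Let $p$ be a reductive cut with $p(m)=1$. Then for some $\nu\in\{\pm\mu\}$ the cut $p\vee\nu$ is reductive and has the same link as $p$.
\end{lemma}

\begin{proof}
Let $x$ be a letter reduced by $p$, with $p(x)=1$. If $p$ splits $m$ then $f(p)<f(x)\le f(m)$, and we take $x=m$. If not, then $p(m^{-1})=1$, since $\lk(p)$ is closed under inversion.

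Since $m\notin\lk(p)=\lk(x)$, we have $x^{-1}\notin\lk(\mu)$, so we can choose $\nu=\pm\mu$ with $\nu(x^{-1})=-1$. Then $p\vee\nu$ splits $x$. Also $p\wedge\nu$ agrees with $\nu$ at $m$ and $m^{-1}$, so it splits $m$, and therefore $f(p\wedge\nu)\ge f(\nu)$. By Lemma~\ref{submodular},
\[
f(p\vee\nu)\ \le\ f(p)+f(\nu)-f(p\wedge\nu)\ \le\ f(p)\ <\ f(x).
\]
Thus $p\vee\nu$ reduces $x$, and its link is $\lk(x)$ by Lemma~\ref{reductive}(1).
\end{proof}

\begin{proposition}\label{descending}
The complex $\mathcal R_\sigma$ is empty or contractible.
\end{proposition}

\begin{proof}
Suppose it is nonempty. We show that a full subcomplex $Y$ is contractible provided it contains every vertex compatible with $\bM$, including $\bM$ itself. We induct on the number of other vertices of $Y$. If there are none, then $Y$ is a cone with apex $\bM$.

A vertex of $Y$ which is incompatible with $\bM$ is not adjacent to $\bM$, so it has a cut $p$ with $p(m)=1$. Among all these cuts choose one, $p$, which is maximal in the pointwise order, and put $\bP=\{\pm p\}$. Let $p_0=p\vee\nu$ be given by Lemma~\ref{pushing}. The reductive partition $\bP_0=\{\pm p_0\}$ is compatible with both $\bP$ and $\bM$. In particular it lies in $Y$ and differs from $\bP$.

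We claim that every vertex $\bQ\neq\bP$ of $Y$ compatible with $\bP$ is compatible with $\bP_0$. If $\bQ$ is adjacent to $\bP$ then it is adjacent to $\bP_0$, which has the same link. Otherwise $\bQ$ has a cut $q$ with $q<p$ or $q>p$. In the first case $q\le p_0$. In the second case $q(m)=1$, so $\bQ$ is not adjacent to $\bM$, and it is compatible with $\bM$ by maximality of $p$. We cannot have $q\le\pm\nu$, since then $p\le\pm\nu$. So either $q\ge\nu$, which gives $q\ge p_0$, or $q\ge-\nu$, which gives $-q\le p_0$. This proves the claim.

Thus the simplicial link of $\bP$ in $Y$ is a cone with apex $\bP_0$. Deleting $\bP$ does not change the homotopy type of $Y$, and the induction is complete.
\end{proof}

\subsection{Contractibility of $\KG$}
We need one standard fact about posets, Quillen's Poset Lemma \cite[Section 1]{Qui}: if $\rho$ is an order-preserving self-map of a poset and $\rho(x)\le x$ for all $x$, then the poset and the image of $\rho$ have homotopy equivalent realizations.

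\begin{theorem}\label{main}
The spine $\KG$ is contractible for every finite simplicial graph $\G$.
\end{theorem}

\begin{proof}
For a marked Salvetti $\sigma$, let $K_{<\sigma}$ be the union of the stars of the marked Salvettis of smaller norm, and let $K_{\le\sigma}=K_{<\sigma}\cup\st(\sigma)$. By Proposition~\ref{star} and Lemma~\ref{reductive}(2), the intersection $\st(\sigma)\cap K_{<\sigma}$ is the realization of the poset of compatible sets which contain a reductive partition. Apply the Poset Lemma to the map which discards the non-reductive members. Its image is the poset of simplices of $\mathcal R_\sigma$. So the intersection is empty or contractible, by Proposition~\ref{descending}.

Suppose some map $\gamma\colon S^k\to\KG$ with $k\ge1$ is not null-homotopic. Its image is compact, so lies in some $K_{\le\sigma}$. By Proposition~\ref{order} we may choose $\gamma$ and $\sigma$ with $\|\sigma\|$ as small as possible. If $\st(\sigma)\cap K_{<\sigma}$ is empty, then the image lies in $K_{<\sigma}$, because it is connected and cannot lie in the cone $\st(\sigma)$. If the intersection is contractible, then $\st(\sigma)$ deformation retracts onto it, so $\gamma$ can be homotoped into $K_{<\sigma}$. In either case, compactness puts the resulting map in $K_{\le\tau}$ for some $\tau$ with $\|\tau\|<\|\sigma\|$. This contradicts the choice of $\sigma$.

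Since $\KG$ is connected by Proposition~\ref{connected}, all of its homotopy groups vanish. By Whitehead's theorem it is contractible.
\end{proof}

\end{document}
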